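\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Rk}{{\rm Rk}}
\newcommand{\ex}{{\rm e}}
\newcommand{\df}{{\rm def}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}

\title{Alphabet size and redundancy of maximally recoverable codes without linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum sum-rank distance codes yield partial MDS (or maximally recoverable) codes, which correct $a$ erasures in each local group and $h$ more anywhere, using only $h$ global parities. The published superpolynomial lower bounds on their field size assume linearity. In this work, lower bounds are obtained for arbitrary codes over arbitrary alphabets, vector and nonlinear codes included. Three main consequences are given: 1) Partial MDS codes of length $n$ may require alphabets of size $2^{\Omega(\sqrt{n})}$; 2) For fixed $h$ and $a \geq h-2$, the codes derived from linearized Reed-Solomon codes have the smallest alphabets among all codes, up to a constant factor, when the number of groups and their length and dimension are comparable; 3) Over large alphabets of size nearly linear in the local distance, correcting the same erasures takes $\Theta(h \log h)$ global parities, so that generalized concatenation is order-optimal among all codes.

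\textbf{Keywords:} Generalized concatenation, linearized Reed-Solomon codes, maximally recoverable codes, nonlinear codes, partial MDS codes, sum-rank metric.

\textbf{MSC:} 94B25; 94B65; 94A17.
\end{abstract}

\section{Introduction}

A central question about the sum-rank metric, raised in \cite{supports}, is for which parameters maximum sum-rank distance (MSRD) codes exist. It has two motivations there. The first is the MDS conjecture, whose linear case was recently proven in \cite{mds} (see \cite{astore} for a sum-rank analog). The second is the existence of \textit{partial MDS} or \textit{maximally recoverable} (MR) codes \cite{blaum, gopalan}, which can be built from MSRD codes \cite{universal}. This work concerns the second one.

An MR code of length $n = \ell r$ consists of $\ell$ local groups, each an MDS code of length $r$ and dimension $k = r-a$. With $h$ global parities, it corrects $a$ erasures per group and any $h$ further erasures. Constructions based on linearized Reed-Solomon codes \cite{linearizedRS, universal} reach field size $O(\max\{\ell, r\})^{\min\{h,k\}}$ \cite{cai, gg}. In the other direction, Gopi, Guruswami and Yekhanin \cite{ggy} proved that linear MR codes with $\ell \geq h$ need fields of size $\Omega_{a,h}(n r^{\min\{a,h-2\}})$. Their bound becomes exponential in $\sqrt{n}$ when $a$ and $h$ grow. See \cite{survey} for a survey.

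The proof in \cite{ggy} intersects the columns of a parity-check matrix with a random hyperplane. It thus leaves open whether codes without such a matrix can do better. We are not aware of any published superpolynomial bound for them. A second question is how many extra global parities are needed if the alphabet is kept small. Generalized concatenation \cite{bz}, known in storage as integrated interleaving \cite{blaum-hetzler}, uses about $h \ln h$ of them over fields of size about $\max\{\ell,r\}$.

We address both questions with no algebraic assumption on the global code, the local codes or the alphabet. Let $Q$ be the alphabet size, let $\rho$ be the number of global parities (a real number, in general), and assume that $\ell \geq h \geq 2$. We prove that a code correcting all of the above erasures satisfies the following.
\begin{enumerate}
\item
With $b = \min\{a, h-2\}$, it holds that (Theorem \ref{th size})
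$$ Q^{\rho - h + 1} \geq \frac{\lfloor \ell/h \rfloor}{7 h^{3/2}} \binom{k+b}{b+1}. $$
\item
If $Q$ is large and $a \geq Q^{1-\varepsilon}$, for some $\varepsilon = \varepsilon(h) > 0$, then (Theorem \ref{th log})
$$ \rho \geq \frac{h}{41} \left( \log_2 \min\{h,k\} - 5 \right). $$
\end{enumerate}
For linear codes with $\rho = h$, the first bound is that of \cite{ggy}, up to a factor depending on $h$. What is new is that it holds for all codes, and for $\rho > h$. The second bound is tight up to the constant.

These results fall short of the full question in \cite{supports}. They do not determine the parameters of MSRD codes, they say nothing on the nonlinear MDS conjecture, and they give no superlinear bound on $Q$ when $r$ is bounded.

The paper is organized as follows. In Section \ref{sec supports}, we define ranks of erasure patterns and the codes under study. In Section \ref{sec spectral}, we prove the first bound by a spectral argument. In Section \ref{sec entropy}, we prove an isoperimetric inequality for products of MDS codes (Subsection \ref{subsec iso}) and use it to prove the second bound (Subsection \ref{subsec log}). In Section \ref{sec applications}, we compare both bounds with the known constructions.

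\section{Erasure supports and recovering codes} \label{sec supports}

Fix positive integers $\ell$, $k$ and $a$, and set $r = k+a$ and $n = \ell r$. Fix a set $\Sigma$ with $Q \geq 2$ elements. For $i \in [\ell] = \{1,2,\ldots,\ell\}$, fix an MDS code $\C_i \subseteq \Sigma^r$ of dimension $k$, that is, with $Q^k$ words and minimum distance $a+1$. We use three standard facts:
\begin{enumerate}
\item
Any values on $s \leq k$ positions are taken by exactly $Q^{k-s}$ words of $\C_i$.
\item
Two distinct words of $\C_i$ agree in at most $k-1$ positions.
\item
If $k \geq 2$, then $a \leq Q-1$ (the bound on orthogonal Latin squares).
\end{enumerate}
Our ambient space is $\M = \C_1 \times \C_2 \times \cdots \times \C_\ell$. We denote by $G_i \subseteq [n]$ the positions of the $i$th group. For $\mathbf{x} \in \M$ and $J \subseteq [\ell]$, we denote by $\mathbf{x}_i$ its $i$th block and by $\mathbf{x}_J$ its blocks indexed by $J$.

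\begin{definition}[\textbf{Rank and excess}]
The rank of $X \subseteq [n]$ is
$$ \Rk(X) = \sum_{i=1}^\ell \max\{0, |X \cap G_i| - a\}. $$
The excess $\ex(\mathbf{x},\mathbf{y})$ of $\mathbf{x},\mathbf{y} \in \M$ is the rank of the set of positions where they differ.
\end{definition}

By the first fact, exactly $Q^{\Rk(X)}$ words of $\M$ agree with a given one outside $X$. If the $\C_i$ are linear and defined over a subfield, then the words supported in $X$ form a sum-rank support space of dimension $\Rk(X)$ in the sense of \cite{supports}. This is why MSRD codes give MR codes \cite{universal}.

\begin{definition}[\textbf{Recovering and MR codes}]
Let $1 \leq h \leq \ell k$. A nonempty set $\C \subseteq \M$ is $h$-recovering if $\ex(\mathbf{x},\mathbf{y}) > h$ for all distinct $\mathbf{x},\mathbf{y} \in \C$. Its global redundancy is $\rho = \ell k - \log_Q |\C|$. It is maximally recoverable (MR) if moreover $\rho = h$.
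\end{definition}

Thus $\C$ is $h$-recovering if, and only if, it corrects every erasure pattern of rank at most $h$. Erasing a set of rank $h$ gives the Singleton bound $\rho \geq h$.

\begin{remark}
For MR codes with $h \leq (\ell-1)k$, it is no restriction to assume that the local codes are MDS. Suppose that they only have distance at least $a+1$. Placing the $h$ extra erasures outside $G_i$ shows that $|\C| \leq |\C_i| Q^{(\ell-1)k-h}$. Hence $|\C| = Q^{\ell k - h}$ forces $|\C_i| = Q^k$.
\end{remark}

\section{A spectral bound} \label{sec spectral}

In this section, we prove the first bound. We replace the random hyperplane of \cite{ggy} by a random common eigenvector of certain local operators, in the spirit of Delsarte's method \cite{delsarte}. Two operators attached to the same group need not commute, but we will only need commutation between different groups.

\subsection{The moment inequality}

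We start with an elementary estimate.

\begin{lemma} \label{lemma product}
Let $\tau_1, \ldots, \tau_t \geq 0$ and $c = 4 + 2\sqrt{t}$. It holds that
$$ \prod_{j=1}^t \tau_j \geq \Phi(\tau) := 1 + \sum_{j=1}^t (\tau_j - 1) - c \sum_{j=1}^t (\tau_j - 1)^2. $$
\end{lemma}
\begin{proof}
Put $z_j = \tau_j - 1$ and $S = \sum_j z_j^2$. If $z_j \geq -1/2$ for all $j$, then $\ln(1+z_j) \geq z_j - z_j^2$. Hence $\prod_j \tau_j \geq \exp(\sum_j z_j - S) \geq 1 + \sum_j z_j - S$. Otherwise $S > 1/4$, and $1 + \sum_j z_j \leq 1 + \sqrt{tS} \leq cS$, so that $\Phi(\tau) \leq 0$.
\end{proof}

\begin{proposition} \label{prop moment}
Let $\C$ be $h$-recovering. Let $t \geq 2$, let $I_1, \ldots, I_t \subseteq [\ell]$ be disjoint, and let $s_1, \ldots, s_t$ be positive integers with sum $h$. For each $j$, let $X_j$ be a random set of rank $s_j$ contained in $\bigcup_{i \in I_j} G_i$, and let $X_j^\prime$ be an independent copy. Assume that $\Rk(X_j \cup X_j^\prime) \leq h$ always holds, and that
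$$ \E \big[ Q^{\Rk(X_j \cap X_j^\prime)} \big] \leq 1 + v, $$
for all $j$. Then $Q^{h - \rho} \leq 7 t^{3/2} v$.
\end{proposition}
\begin{proof}
For $X \subseteq [n]$, let $K_X$ be the real $\M \times \M$ matrix whose $(\mathbf{x},\mathbf{y})$ entry is $1$ if $\mathbf{x}$ and $\mathbf{y}$ agree outside $X$, and is $0$ otherwise. It is block diagonal, with all-one blocks of size $Q^{\Rk(X)}$. Thus it is positive semidefinite, and the constant vector is an eigenvector with eigenvalue $Q^{\Rk(X)}$.

Define $T_j = \E[K_{X_j}]$. These matrices act on different tensor factors of $\mathbb{R}^{\M} = \bigotimes_i \mathbb{R}^{\C_i}$. Hence they commute, and $T_1 \cdots T_t = \E[K_{X_1 \cup \cdots \cup X_t}]$, where the $X_j$ are taken independent.

Let $f$ be the indicator vector of $\C$, divided by $\sqrt{|\C|}$. Since $\C$ is $h$-recovering, $K_X$ restricts to the identity on $\C \times \C$ whenever $\Rk(X) \leq h$. Similarly, if $\Rk(X \cup X^\prime) \leq h$, then $K_X K_{X^\prime}$ restricts to a diagonal matrix on $\C \times \C$. Its diagonal entries count the words of $\M$ that agree with a given one outside $X \cap X^\prime$. We deduce that
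\begin{equation} \label{eq moments}
\langle f, T_1 \cdots T_t f \rangle = 1, \qquad \langle f, T_j f \rangle = 1, \qquad \langle f, T_j^2 f \rangle \leq 1 + v.
\end{equation}

Take an orthonormal basis of common eigenvectors of the $T_j$ that contains the normalized constant vector. Draw a basis vector $\varphi$ with probability $\langle f, \varphi \rangle^2$, and let $\tau_j \geq 0$ be its eigenvalue for $T_j$. By (\ref{eq moments}), $\E[\prod_j \tau_j] = 1$ and $\E[\Phi(\tau)] \geq 1 - ctv$.

The constant vector is drawn with probability $|\C|/|\M| = Q^{-\rho}$. For it, $\tau_j = Q^{s_j} \geq 2$, hence $\prod_j \tau_j = Q^h$ and $\Phi(\tau) \leq 1$. Applying Lemma \ref{lemma product} to all other basis vectors, we obtain
$$ ctv \geq \E \Big[ \prod_j \tau_j - \Phi(\tau) \Big] \geq Q^{-\rho}(Q^h - 1) \geq \frac{3}{4} Q^{h-\rho}. $$
Finally, $4c/3 \leq 7\sqrt{t}$ since $t \geq 2$.
\end{proof}

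\subsection{The bound on the alphabet size}

We now choose the random sets. For linear MR codes, the two items below recover, up to constants, the bounds of \cite{ggy} for many and for few groups, respectively.

\begin{theorem} \label{th size}
Let $\C$ be $h$-recovering, with $h \geq 2$.
\begin{enumerate}
\item
If $\ell \geq h$ and $b = \min\{a,h-2\}$, then
$$ Q^{\rho - h + 1} \geq \frac{N}{7h^{3/2}}, \qquad \textrm{where} \quad N = \left\lfloor \frac{\ell}{h} \right\rfloor \binom{k+b}{b+1}. $$
\item
Assume that $2 \leq \ell \leq h$ and $s = \lceil h/\ell \rceil \leq \min\{k, h/2\}$, and set $b = \min\{a, h-2s\}$. If $\C$ is MR, then $Q \geq c_h k^{1 + b/s}$, where $c_h > 0$ depends only on $h$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases, fix $a-b$ positions in each group. To draw $X_j$, choose a group of $I_j$ uniformly. Then take its fixed positions together with a uniform subset $Y$, of size $b + s_j$, of its other $k+b$ positions. We have $\Rk(X_j) = s_j$ and $\Rk(X_j \cup X_j^\prime) \leq b + 2s_j$. If $X_j$ and $X_j^\prime$ lie in the same group, then $\Rk(X_j \cap X_j^\prime) = \max\{0, |Y \cap Y^\prime| - b\}$. Otherwise this rank is zero.

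For Item 1, take $t = h$, $s_j = 1$ and $|I_j| = \lfloor \ell/h \rfloor$. The intersection has rank $1$ if $X_j = X_j^\prime$, which happens with probability $1/N$, and has rank $0$ otherwise. Hence Proposition \ref{prop moment} applies with $v = Q/N$.

For Item 2, take $t = \ell$, $I_j = \{j\}$ and $1 \leq s_j \leq s$ with sum $h$. For $1 \leq w \leq s_j$, we have
$$ \Pr \big[ |Y \cap Y^\prime| = b + w \big] \leq \binom{b+s_j}{b+w} \left( \frac{b+s_j}{k+b} \right)^{b+w} \leq (2h)^h k^{-(b+w)}. $$
Hence we may take $v = (2h)^h \sum_{w=1}^s Q^w k^{-(b+w)}$. Since $\rho = h$, Proposition \ref{prop moment} gives $v \geq 1/(7h^{3/2})$. Thus $Q^w \geq c_h k^{b+w}$ for some $w \leq s$, with $c_h = 1/(7h^{5/2}(2h)^h)$, and the result follows.
\end{proof}

\section{A logarithmic overhead over small alphabets} \label{sec entropy}

Over small alphabets, Theorem \ref{th size} only separates $\rho$ from $h$ by a constant factor. In this section, we obtain a logarithmic factor. We will show that each dyadic range for the number of erased groups costs $\Omega(h)$ parities of its own.

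\subsection{Close words in dense sets} \label{subsec iso}

The following is an isoperimetric inequality for the excess. The induction on the factors follows Talagrand \cite{talagrand}, and the case of one factor uses the moment method for random variables with limited independence. Densities and means are taken with respect to the uniform measure.

\begin{lemma} \label{lemma one factor}
Assume that $a \geq (2k)^8$. Let $f_1, f_2 : \C_i \longrightarrow [0,\infty)$ have positive means $m_1, m_2$. There exist $s \in [k]$ and $\mathbf{y}_1, \mathbf{y}_2 \in \C_i$ such that $\ex(\mathbf{y}_1,\mathbf{y}_2) \leq s$ and
$$ f_1(\mathbf{y}_1) f_2(\mathbf{y}_2) \geq \tfrac{1}{2} a^{(s-1)/4} m_1 m_2. $$
\end{lemma}
\begin{proof}
Call $s$-cell the set of words with prescribed values on some $k-s$ positions. Two words in an $s$-cell have excess at most $s$. On an $s$-cell, the other $a+s$ coordinates are uniform and $s$-wise independent.

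Put $\eta = k a^{-1/4}$. Starting from $s = k$, we maintain an $s$-cell on which each $f_\nu$ has mean at least $(1-\eta)^{k-s} m_\nu$. Note that $(1-\eta)^{2k} \geq 1 - 2k\eta \geq 1/2$. If the maximum on the cell of $f_1$ or of $f_2$ is at least $a^{(s-1)/4}$ times its mean there, then we take points where the two functions attain their maxima, and we are done. This is always the case for $s = 1$.

Otherwise $s \geq 2$. Put $w = \lfloor s/2 \rfloor$, and let $\mu$ be the probability measure on the cell proportional to $f_\nu$. It is at most $a^{w/2}$ times the uniform measure. For a free position $z$, let $\delta_z$ be the total variation distance from the $z$th marginal of $\mu$ to the uniform distribution. Let $A_z \subseteq \Sigma$ be the set where this marginal exceeds $1/Q$, and define $\xi_z(\mathbf{y}) = \mathbf{1}[y_z \in A_z] - |A_z|/Q$. Then $\E_\mu[\xi_z] = \delta_z$.

Expand $(\sum_z \xi_z)^{2w}$ under the uniform measure. A term has mean zero unless each index in it is repeated, and there are at most $(a+s)^w w^{2w}$ such terms. Therefore
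$$ \Big( \sum_z \delta_z \Big)^{2w} \leq \E_\mu \Big[ \Big( \sum_z \xi_z \Big)^{2w} \Big] \leq a^{w/2} (a+s)^w w^{2w}. $$
Hence the average of the $\delta_z$ is at most $w a^{-1/4} \leq \eta/2$.

This holds for both $\nu = 1,2$. Thus, at some position, the two marginals are within total variation distance $\eta$ of each other, and some value has probability at least $(1-\eta)/Q$ under both. Prescribing this value gives an $(s-1)$-cell on which each mean has decreased by at most a factor $1-\eta$.
\end{proof}

\begin{proposition} \label{prop iso}
Assume that $a \geq (2k)^8$. Let $P_1, P_2 \subseteq \prod_{i \in J} \C_i$ have densities $\pi_1, \pi_2 > 0$. There exist $\mathbf{y}_1 \in P_1$ and $\mathbf{y}_2 \in P_2$ such that
$$ \ex(\mathbf{y}_1,\mathbf{y}_2) \leq 2|J| + 4 \log_a \frac{1}{\pi_1 \pi_2}. $$
\end{proposition}
\begin{proof}
We use induction on $|J|$, the case $J = \varnothing$ being trivial. Fix $i \in J$, and let $f_\nu(\mathbf{y})$ be the density of the fibre of $P_\nu$ over $\mathbf{y} \in \C_i$. Choose the $i$th blocks by Lemma \ref{lemma one factor}, and apply the induction hypothesis to the two fibres. The total excess is at most
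$$ s + 2(|J|-1) + 4\log_a 2 - (s-1) + 4 \log_a \frac{1}{\pi_1\pi_2}, $$
and $4 \log_a 2 \leq 1$.
\end{proof}

\subsection{The bound on the redundancy} \label{subsec log}

We may now prove the second bound. We start from a random codeword and perturb it slightly on a set of groups $J_1$, letting a set of groups $J_3$ absorb the change. Because the perturbed positions are random, the values reached on $J_3$ form a dense set. We repeat this on another set $J_2$, and we apply Proposition \ref{prop iso} to the two dense sets. Conditionally independent copies are used as in \cite{zy}, and the regularization in Step 1 is a simple case of \cite{alon}.

\begin{theorem} \label{th log}
For every $h$, there exist $\varepsilon > 0$ and $Q_0$ with the following property. If $Q \geq Q_0$, $a \geq Q^{1-\varepsilon}$ and $\ell \geq h$, then every $h$-recovering code satisfies
$$ \rho \geq \frac{h}{41} \left( \log_2 \min\{h,k\} - 5 \right). $$
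\end{theorem}
\begin{proof}
Prescribe all blocks but $h$, and $k - \min\{h,k\}$ coordinates in each remaining block. The possible values partition $\M$ into parts of equal size, each a product of MDS codes with the same $a$. The code has density at least $Q^{-\rho}$ in one of them. So we may assume that $\ell = h$ and $k \leq h$, and also that $k > 32$, since otherwise there is nothing to prove. In particular, $a < Q$.

It suffices to prove the bound for all late terms of any sequence of such codes with $h$ and $k$ fixed, $Q \to \infty$ and $\log_Q a \to 1$. All terms $o(1)$ refer to this limit. Entropies $H$ are in base $Q$, and $J^c = [h] \setminus J$.

\medskip
\noindent \textit{Step 1: Regularization.} For $J \subseteq [h]$ and $\mathbf{x} \in \C$, let $n_J(\mathbf{x})$ be the number of codewords equal to $\mathbf{x}$ on the blocks in $J$. Classify the codewords by the list $(\lfloor \log_2 n_J(\mathbf{x}) \rfloor)_J$. There are at most $M = (1 + hk\log_2 Q)^{2^h} = Q^{o(1)}$ classes. Let $\C^\prime$ be the largest one, and let $n_J^\prime \leq n_J$ be the same counts for $\C^\prime$.

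At most $|\C|/(M \ln Q) \leq |\C^\prime|/\ln Q$ words of $\C^\prime$ satisfy $n_J^\prime \leq n_J/(M \ln Q)$. Thus, for $\mathbf{x}$ uniform in $\C^\prime$, the bounded quantity $\log_Q n_J^\prime(\mathbf{x})$ is within $o(1)$ of a constant with probability $1 - o(1)$. Replace $\C$ by $\C^\prime$, which changes $\rho$ by $o(1)$. From now on $\mathbf{x}$ is uniform in $\C$, and for every $J$,
\begin{equation} \label{eq regular}
\Pr(\mathbf{x}_J) = Q^{-H(\mathbf{x}_J) + o(1)} \quad \textrm{with probability } 1 - o(1).
\end{equation}
Here $\Pr(\mathbf{x}_J)$ denotes the probability of the observed value.

\medskip
\noindent \textit{Step 2: Choice of the groups.} Define $\df(J) = k|J| - H(\mathbf{x}_J \mid \mathbf{x}_{J^c})$. For $i \notin J$, the chain rule gives
$$ \df(J \cup \{i\}) - \df(J) = k - H(\mathbf{x}_i \mid \mathbf{x}_{(J \cup \{i\})^c}). $$
This is nonnegative, and it does not increase as $J$ grows. Hence the average $u(j)$ of $\df(J)$ over the sets of size $j$ is nondecreasing and concave, with $u(0) = 0$ and $u(h) = \rho$. We claim that
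\begin{equation} \label{eq claim}
u(j) - u(j/2) \geq h/41, \quad \textrm{for every power of two } j \textrm{ with } h/k < j \leq h/12.
\end{equation}
There are at least $\log_2 (k/12) - 1 > \log_2 k - 4.6$ such $j$. Summing over them proves the theorem.

Suppose that $\alpha = u(j) - u(j/2) < h/41$ for one such $j$. Take disjoint sets $J_1, J_2, J_3 \subseteq [h]$ of size $j$, uniformly at random. For $i \in J_1 \cup J_2$ and $\nu = 1,2$, define
$$ c_i = \df(J_3 \cup \{i\}) - \df(J_3), \qquad \Delta_\nu = \df(J_\nu \cup J_3) - \df(J_\nu). $$
By concavity, $u(j+1) - u(j) \leq 2\alpha/j$ and $u(2j) - u(j) \leq 2\alpha$. So we may fix the three sets in such a way that
\begin{equation} \label{eq R}
R := \sum_{i \in J_1 \cup J_2} c_i + 4(\Delta_1 + \Delta_2) \leq 20 \alpha < \frac{20h}{41}.
\end{equation}
Put $s_i = \min\{k, \lceil c_i \rceil + 1\}$. Then $\sum_{i \in J_\nu} s_i \leq R + 2j < h < jk$. Hence each of $J_1$ and $J_2$ contains an index with $s_i < k$.

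\medskip
\noindent \textit{Step 3: A perturbed codeword.} For $i \in J_1$, draw a uniform set $Z_i \subseteq G_i$ of size $k - s_i$, independently of each other and of $\mathbf{x}$. Write $Z = (Z_i)_{i \in J_1}$, and write $\mathbf{x}|_Z$ for the values of $\mathbf{x}$ on these positions. Let $\mathbf{x}^\prime$ be a conditionally independent copy of $\mathbf{x}$ given
$$ \mathcal{I} = \big( Z, \ \mathbf{x}_{(J_1 \cup J_3)^c}, \ \mathbf{x}|_Z \big). $$
Then $\mathbf{x}^\prime$ is again uniform in $\C$. We first show that
\begin{equation} \label{eq moved}
\Pr[\mathbf{x}_i^\prime = \mathbf{x}_i] = o(1), \quad \textrm{for every } i \in J_1 \textrm{ with } s_i < k.
\end{equation}
This probability equals $\E[\Pr(\mathbf{x}_i \mid \mathcal{I})]$. By Jensen's inequality, it does not decrease when $\mathcal{I}$ is replaced by the finer information $(Z, \mathbf{v}, \mathbf{x}|_{Z_i})$, where $\mathbf{v} = \mathbf{x}_{(J_3 \cup \{i\})^c}$. Now
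$$ \Pr(\mathbf{x}_i \mid Z, \mathbf{v}, \mathbf{x}|_{Z_i}) = \frac{\Pr(\mathbf{x}_i \mid \mathbf{v})}{\Pr(\mathbf{x}|_{Z_i} \mid Z, \mathbf{v})}. $$
By (\ref{eq regular}), the numerator is $Q^{c_i - k + o(1)}$ with probability $1 - o(1)$. Since $\mathbf{x}|_{Z_i}$ takes at most $Q^{k-s_i}$ values, the denominator is at least $Q^{s_i - k - 1/2}$ with probability at least $1 - Q^{-1/2}$. As $s_i \geq c_i + 1$, the quotient is then at most $Q^{-1/2 + o(1)}$, and (\ref{eq moved}) follows.

\medskip
\noindent \textit{Step 4: The entropy reached on $J_3$.} Put $\kappa = \sum_{i \in J_1} (k - s_i)$. Revealing $\mathbf{x}|_Z$ removes at most $\kappa$ units of entropy. Hence
$$ H(\mathbf{x}^\prime \mid \mathbf{x}, Z) = H(\mathbf{x} \mid \mathcal{I}) \geq 2jk - \df(J_1 \cup J_3) - \kappa. $$
This loss is recovered when $Z$ is hidden. Since $r = Q^{1+o(1)}$, we have $H(Z) = \kappa + o(1)$. If $\mathbf{x}_i^\prime \neq \mathbf{x}_i$, then the two blocks agree in at most $k-1$ positions, which leaves at most $2^k$ possibilities for $Z_i$. If $s_i = k$, then $Z_i = \varnothing$. By (\ref{eq moved}), we deduce that $H(Z \mid \mathbf{x}, \mathbf{x}^\prime) = o(1)$. As $Z$ is independent of $\mathbf{x}$,
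$$ H(\mathbf{x}^\prime \mid \mathbf{x}) = H(\mathbf{x}^\prime \mid \mathbf{x}, Z) + H(Z) - H(Z \mid \mathbf{x}, \mathbf{x}^\prime) \geq 2jk - \df(J_1 \cup J_3) - o(1). $$
On the other hand, the pair $(\mathbf{x}, \mathbf{x}^\prime_{J_3})$ determines $\mathbf{x}^\prime_{J_1^c}$. Thus
$$ H(\mathbf{x}^\prime_{J_1} \mid \mathbf{x}, \mathbf{x}^\prime_{J_3}) \leq H(\mathbf{x}^\prime_{J_1} \mid \mathbf{x}^\prime_{J_1^c}) = jk - \df(J_1). $$
Subtracting, we conclude that
\begin{equation} \label{eq reached}
H(\mathbf{x}^\prime_{J_3} \mid \mathbf{x}) \geq jk - \Delta_1 - o(1).
\end{equation}

\medskip
\noindent \textit{Step 5: Two close codewords.} For $\nu = 1,2$, consider the codewords $\mathbf{w}$ such that $\mathbf{w}$ equals $\mathbf{x}$ outside the blocks in $J_\nu \cup J_3$, $\mathbf{w}_{J_\nu} \neq \mathbf{x}_{J_\nu}$, and $\ex(\mathbf{w}_i, \mathbf{x}_i) \leq s_i$ for all $i \in J_\nu$. Let $P_\nu(\mathbf{x})$ be the set of their parts $\mathbf{w}_{J_3}$.

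By (\ref{eq moved}), $\mathbf{x}^\prime_{J_3} \in P_1(\mathbf{x})$ with probability $1 - o(1)$. Hence (\ref{eq reached}) gives
$$ \E \big[ \log_Q \max\{1, |P_1(\mathbf{x})|\} \big] \geq jk - \Delta_1 - o(1). $$
Steps 3 and 4 apply equally to $J_2$. So there is a value of $\mathbf{x}$ for which the two logarithms add up to at least $2jk - \Delta_1 - \Delta_2 - o(1)$. Each is at most $jk$, and $\Delta_1 + \Delta_2 < h/8 < jk/8$. Therefore both sets are nonempty, and their densities satisfy $\pi_1 \pi_2 \geq Q^{-\Delta_1 - \Delta_2 - o(1)}$.

Since $a \to \infty$ and $\log_a Q \to 1$, Proposition \ref{prop iso} gives elements of $P_1(\mathbf{x})$ and $P_2(\mathbf{x})$ with excess at most $2j + 4(\Delta_1 + \Delta_2) + o(1)$. Let $\mathbf{w}^{(1)}$ and $\mathbf{w}^{(2)}$ be corresponding codewords. They are distinct, because only the second one equals $\mathbf{x}$ on $J_1$. Using $s_i \leq c_i + 2$, (\ref{eq R}) and $j \leq h/12$, we obtain
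$$ \ex(\mathbf{w}^{(1)}, \mathbf{w}^{(2)}) \leq R + 6j + o(1) \leq \frac{20h}{41} + \frac{h}{2} + o(1) < h. $$
This contradicts that $\C$ is $h$-recovering, and proves (\ref{eq claim}).
\end{proof}

\section{Applications} \label{sec applications}

In this section, we specialize Theorem \ref{th size} and compare it with linearized Reed-Solomon codes (Subsection \ref{subsec LRS}). We then compare Theorem \ref{th log} with generalized concatenation (Subsection \ref{subsec concatenation}).

\subsection{Exponential alphabets and linearized Reed-Solomon codes} \label{subsec LRS}

\begin{corollary}
Let $k = a$ and $\ell = h = a+2$, so that $n = 2a(a+2)$. Every MR code, linear or not, satisfies $Q \geq 2^{(\sqrt{2} - o(1))\sqrt{n}}$.
\end{corollary}
\begin{proof}
Apply Item 1 in Theorem \ref{th size}, with $N = \binom{2a}{a+1}$.
\end{proof}

For the upper bounds, we use the following result from \cite{gg} (see also \cite{cai}). If $q \geq \max\{\ell+1, r\}$ is a prime power, then a linear MR code exists over the field with $q^{\min\{h,k\}}$ elements.

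\begin{corollary}
Fix $0 < \gamma < 1$, and assume that $\ell \geq h \geq 2$ and $a \geq h-2$. Let $Q^*$ be the smallest alphabet size of an MR code, linear or not.
\begin{enumerate}
\item
If $h$ is fixed, $k \geq \gamma r$ and $\gamma r \leq \ell \leq r/\gamma$, then $Q^* = \Theta(r^h)$.
\item
If $k \geq n^\gamma$ and $h \leq k^{1-\gamma}$, then $\log Q^* = \Theta(h \log n)$ as $n \to \infty$.
\item
Under the assumptions of Item 2, every $h$-recovering code with $Q \leq n^C$ satisfies $\rho \geq (1 + \gamma^2/C)(h-1) - \log_2(7h^{3/2})$.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $b = h-2$. In Item 1, we have $N = \Theta(r^h)$. In Items 2 and 3, we have $N \geq (k/h)^{h-1} \geq n^{\gamma^2(h-1)}$. The lower bounds follow from Theorem \ref{th size}, and the upper bounds follow from the construction above.
\end{proof}

\subsection{Optimality of generalized concatenation} \label{subsec concatenation}

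The following construction is well known \cite{blaum-hetzler, bz}. We include its short proof.

\begin{proposition} \label{prop concatenation}
Let $\ell \geq h$, and let $Q \geq \max\{\ell, r\}$ be a prime power. There exists a linear $h$-recovering code over $\mathbb{F}_Q$ with
$$ \rho \leq \sum_{s=1}^{\min\{h,k\}} \lfloor h/s \rfloor \leq h (1 + \ln \min\{h,k\}). $$
\end{proposition}
\begin{proof}
Take distinct $\beta_1, \ldots, \beta_r \in \mathbb{F}_Q$, and let each $\C_i$ be given by $\sum_z y_z \beta_z^t = 0$, for $0 \leq t < a$. Define $\sigma_s(\mathbf{y}) = \sum_z y_z \beta_z^{a+s-1}$. For each $s \leq \min\{h,k\}$, require that $(\sigma_s(\mathbf{x}_i))_{i=1}^\ell$ lie in a Reed-Solomon code of redundancy $\lfloor h/s \rfloor$.

Suppose that $\mathbf{x} \neq \mathbf{0}$ is a codeword with $\ex(\mathbf{x},\mathbf{0}) \leq h$. Let $s \leq k$ be the least integer such that some $\sigma_s(\mathbf{x}_i)$ is nonzero. Every nonzero block then has weight at least $a+s$. Hence $s \leq h$, and there are at most $h/s$ nonzero blocks. This contradicts the $s$th requirement.
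\end{proof}

Combining Theorem \ref{th log}, Proposition \ref{prop concatenation} and the bound $\rho \geq h$, we obtain the following.

\begin{corollary}
Fix $h$, and let $Q \to \infty$ through prime powers, with $h \leq \ell \leq Q$, $r \leq Q$ and $a = Q^{1-o(1)}$. For large $Q$, the least global redundancy of an $h$-recovering code, linear or not, is
$$ \Theta \big( h (1 + \log \min\{h,k\}) \big), $$
where the implied constants are absolute.
\end{corollary}

\begin{remark}
The assumption $a \geq Q^{1-\varepsilon}$ is essential to Step 4 of the proof of Theorem \ref{th log}, where each hidden position must carry almost a full symbol of entropy. We leave open whether nonlinear codes also need an unbounded overhead $\rho/h$ over all alphabets of polynomial size.
\end{remark}

\end{document}
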